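\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,parsep=0pt,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\DeclareMathOperator{\mad}{mad}

\title{Spanning embeddings of sparse graphs with large degrees and arbitrary bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bandwidth Theorem, and its extension to arrangeable graphs by B\"ottcher, Taraz and W\"urfl, apply only to spanning subgraphs of sublinear bandwidth. We determine the asymptotically optimal minimum degree condition for sparse spanning subgraphs of arbitrary structure. For every $\gamma>0$ there are $c>0$ and $D_0$ such that, for $D\ge D_0$, every $n$-vertex graph with minimum degree at least $(1-\frac{1-\gamma}{D})n$ contains every $n$-vertex graph with maximum average degree at most $D$ and maximum degree at most $cn/\log n$. Here $D$ may grow with $n$. For $D\le\sqrt n$ the maximum degree bound is optimal up to the value of $c$.

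It follows that the threshold for spanning graphs of arboricity $a$ is $(1-\frac{1+o(1)}{2a})n$ as $a\to\infty$. For maximum degree at most $cn/\log n$, we also replace the term $40d$ in the packing theorem of Bollob\'as, Kostochka and Nakprasit for $d$-degenerate graphs by $(2+o(1))d$.
\end{abstract}

\section{Introduction}

Which minimum degree forces an $n$-vertex graph $G$ to contain a given $n$-vertex graph $H$? Dirac~\cite{Dirac} answered this for Hamilton cycles in 1952, and Hajnal and Szemer\'edi~\cite{HS} for clique factors in 1970. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that $(\frac12+\gamma)n$ suffices for all trees of maximum degree at most $cn/\log n$. The Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST} covers a large class of bounded degree graphs at once, and it was later extended to graphs whose degrees grow with $n$.

\begin{thm}[B\"ottcher, Taraz, W\"urfl~\cite{BTW}]\label{thm:BTW}
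Given $r,a\in\mathbb N$ and $\gamma>0$, let $\beta>0$ be small enough and $n$ large enough. Then every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1r+\gamma)n$ contains each $r$-chromatic $a$-arrangeable graph on $n$ vertices that has bandwidth at most $\beta n$ and maximum degree at most $\sqrt n/\log n$.
\end{thm}

Bandwidth at most $b$ means that the vertices can be ordered with the ends of each edge at most $b$ places apart. A graph is \emph{$a$-arrangeable} if it has an ordering in which, for each vertex $x$, the later neighbours of $x$ together have at most $a$ neighbours among $x$ and its predecessors. Such a graph is \emph{$a$-degenerate}: each of its subgraphs has a vertex of degree at most $a$. The questions raised in~\cite{BTW} are whether the maximum degree can be as large as $o(n/\log n)$, and whether degeneracy can replace arrangeability. Lee~\cite{Lee} obtained an almost spanning result for degenerate graphs of bandwidth at most $n^{1-\eps}$.

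These results depend on the bandwidth assumption, which most sparse graphs violate. Expanders have linear bandwidth, and so do many trees of large degree. Results without this assumption are usually stated in terms of packing. Two $n$-vertex graphs \emph{pack} if one is a subgraph of the complement of the other. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Cat} conjectured that graphs with maximum degrees $\Delta_1$ and $\Delta_2$ pack if $(\Delta_1+1)(\Delta_2+1)\le n+1$. Sauer and Spencer~\cite{SS} proved that $2\Delta_1\Delta_2<n$ suffices, and Kaul, Kostochka and Yu~\cite{KKY} that $(\Delta_1+1)(\Delta_2+1)\le0.6n+1$ suffices when $\Delta_1,\Delta_2\ge300$. Recently Lin and Yang~\cite{LY} proved the conjecture for each fixed $\Delta_1$ and all sufficiently large $n$.

A condition on $\Delta_1\Delta_2$ says little about a sparse graph with a few vertices of large degree. For such graphs the closest result to ours is the following.

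\begin{thm}[Bollob\'as, Kostochka, Nakprasit~\cite{BKN}]\label{thm:BKN}
A $d$-degenerate $n$-vertex graph of maximum degree $\Delta_1$ packs with every $n$-vertex graph of maximum degree $\Delta_2$, provided that $n>\max\{40d\Delta_2,\,40\Delta_1\log\Delta_2\}$.
\end{thm}

We find the asymptotically optimal condition when sparseness is measured as follows.

\begin{defi}[Maximum average degree]
The \emph{maximum average degree} $\mad(H)$ is the maximum of $2e(H[S])/|S|$ over all non-empty $S\subseteq V(H)$.
\end{defi}

\begin{thm}[Main theorem]\label{thm:main}
For every $\gamma>0$ there are $c>0$ and $D_0$ such that the following holds for all $D\ge D_0$ and $n\ge2$. If $H$ and $G$ are $n$-vertex graphs with
\[
 \mad(H)\le D,\qquad \Delta(H)\le\frac{cn}{\log n}\qquad\text{and}\qquad \delta(G)\ge\Big(1-\frac{1-\gamma}{D}\Big)n,
\]
then $H$ is a subgraph of $G$.
\end{thm}

The constant $c$ does not depend on $D$, and $D$ may be any function of $n$. Theorem~\ref{thm:BKN} gives the same conclusion with about $\frac1{40}$ in place of $1-\gamma$, whereas $K_{D+1}$-factors show that no constant larger than $1$ is possible. The order $n/\log n$ is also best possible for $D\le\sqrt n$ (see Section~\ref{sec:concl}). Thus, up to a factor $1+o(1)$ in the number of missing edges allowed at a vertex, no graph with given maximum average degree and maximum degree at most $cn/\log n$ is harder to embed than a clique factor. Theorem~\ref{thm:main} does not contain Theorem~\ref{thm:BTW}, which asks less of $G$ when $H$ has small bandwidth and small chromatic number.

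The key ingredient is an embedding of the high degree vertices in which each of them lands on any given vertex of $G$ with probability at most about $2/n$, however these vertices are joined to one another (Lemma~\ref{lem:core}).

\paragraph{Applications.}
The \emph{arboricity} of $H$ is the least number of forests that cover its edges. Graphs of arboricity at most $a$, which include all $a$-degenerate graphs, have maximum average degree less than $2a$. So Theorem~\ref{thm:main} gives the following counterpart of the tree theorem of~\cite{KSS} for unions of many forests.

\begin{cor}\label{cor:arb}
For every $\gamma>0$ there are $c>0$ and $a_0$ such that, for $a\ge a_0$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac{1-\gamma}{2a})n$ contains every $n$-vertex graph $H$ of arboricity at most $a$ with $\Delta(H)\le cn/\log n$. In particular this holds if $H$ is $a$-degenerate or $a$-arrangeable.
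\end{cor}

Since $K_{2a}$ has arboricity $a$, the bound for arboricity is asymptotically optimal. Our second application is the packing form of Theorem~\ref{thm:main}, obtained by taking complements.

\begin{cor}\label{cor:pack}
Let $\gamma$, $c$ and $D\ge D_0$ be as in Theorem~\ref{thm:main}. Two $n$-vertex graphs $G_1$ and $G_2$ pack if $\mad(G_1)\le D$, $\Delta(G_1)\le cn/\log n$ and $D(\Delta(G_2)+1)\le(1-\gamma)n$.
\end{cor}

The special case $D=\Delta_1\le\Delta_2$, together with~\cite{LY} for $\Delta_1<D_0$, shows that $(\Delta_1+1)(\Delta_2+1)\le(1-\gamma)n$ forces a packing when $n$ is large. Corollary~\ref{cor:pack} says that in this asymptotic form of the Bollob\'as--Eldridge--Catlin conjecture one of the two maximum degrees, if it is large, can be replaced by a maximum average degree.

\paragraph{Organisation.}
Section~\ref{sec:outline} outlines the argument. In Section~\ref{sec:H} we partition $H$ into a small core and a bulk. Section~\ref{sec:loads} contains a concentration lemma, which is used in Section~\ref{sec:core} to embed the core. Section~\ref{sec:bip} provides two lemmas for embedding the bulk. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and discuss its optimality in Section~\ref{sec:concl}.

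\section{Outline}\label{sec:outline}

An embedded vertex of $H$ forbids a proportion at most $s\approx1/D$ of $V(G)$ to each of its neighbours. The \emph{load} of a pair $(x,v)\in V(H)\times V(G)$ is the number of embedded neighbours of $x$ that forbid $v$ to $x$. We keep the average load below $1$ on large sets of pairs, and also at every single vertex $v$. If all vertices could be embedded uniformly at random, in an order in which each has at most about $D$ earlier neighbours, this would be easy.

Vertices of large degree cannot be embedded uniformly. If many of them have the same $D/2$ earlier neighbours, then they may all be confined to the same half of $V(G)$. So we can only hope to stay within a factor $2$ of the uniform distribution. This factor is affordable. Almost every edge leaving a small set contributes $2$ to the degree sum but only $1$ to the degrees outside the set, so we may count such edges twice. The proof consists in making these two factors of $2$ match exactly.

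We first split $H$ into a small core and a bulk of bounded relative degree, counting edges into the core twice (Lemma~\ref{lem:H}). Repeating this inside the core divides it into levels, whose number is unbounded. Within one level, a given vertex has little influence on later ones. This lets us make each vertex almost uniform on the set that earlier levels have left to it, which is at least about half of $V(G)$. Nothing more is needed from earlier levels, so errors do not accumulate (Lemma~\ref{lem:core}). We then embed the bulk in a bounded number of rounds, each time weighting the available pairs so that they behave like a complete bipartite graph (Lemma~\ref{lem:weight}). The last round is done by switchings (Lemma~\ref{lem:complete}).

Several ingredients are adapted from earlier work. Embedding high degree vertices first and low degree vertices last is standard in packing problems such as Theorem~\ref{thm:BKN}. The rounds are a form of the nibble, and dividing by survival probabilities is akin to the equalising coin flips used in graph colouring~\cite{MR}. We bound influences by a coupling in the style of Dobrushin~\cite{Dob}, and the switchings follow Sauer and Spencer~\cite{SS}. The potential in Proposition~\ref{prop:weights} is modelled on the likelihood function of Bradley and Terry~\cite{BT}.

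\section{A lemma for $H$}\label{sec:H}

We begin with notation. Logarithms are natural. We write $\deg(x,S)=|N(x)\cap S|$, and $e(X,S)$ for the number of edges between disjoint sets $X$ and $S$. A set used as an argument of a real function indicates summation, as in $\nu(B)=\sum_{v\in B}\nu(v)$ and $p(X,B)=\sum_{x\in X}\sum_{v\in B}p(x,v)$.

Put $V=V(G)$ and $F(v)=V\setminus N_G(v)$. Then $v\in F(v)$, and $w\in F(v)$ if and only if $v\in F(w)$. A \emph{$(\gamma,\mu)$-instance} consists of graphs $H$ and $G$ on $n\ge3$ vertices and a real number $s$ such that $|F(v)|\le sn$ for all $v\in V$ and
\begin{equation}\label{eq:inst}
 s\mad(H)\le1-\gamma,\qquad \frac{\log n}{\mu n}\le s\le\mu,\qquad \Delta(H)\le\frac{\mu n}{\log n}.
\end{equation}
Note that $n$ is large when $\mu$ is small. We shall use the following observation of Lov\'asz~\cite{Lov}, which is proved by minimising the number of edges inside the classes: a graph of maximum degree at most $\Delta$ has a partition into $t$ classes, each inducing maximum degree at most $\Delta/t$.

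\begin{lem}[Lemma for $H$]\label{lem:H}
For all $\gamma,\beta\in(0,\frac12]$ there is $A\ge1$ such that the following holds for all $s,\eta\in(0,1]$. Every graph $H$ with $s\mad(H)\le1-\gamma$ has a partition $V(H)=U\dcup C$ with $|C|\le\beta|V(H)|$ and the properties below, where $h_x=s\deg(x,C)$.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
\item\label{H1} Every $x\in U$ satisfies $h_x\le\frac12$ and $s\deg(x,U)\le A$.
\end{enumerate}
Moreover $U$ has two ordered partitions, each into at most $A/\eta$ classes that induce maximum degree at most $\eta/s$. In either partition let $N^-(x)$ be the set of neighbours of $x\in U$ in its own class or an earlier one.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*,start=2]
\item\label{H2} In the first partition, $2h_x+s|N^-(x)|\le1-\gamma/4$ for all $x\in U$.
\item\label{H3} In the second partition, every $x\in U$ satisfies
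\[
 h_x+s|N^-(x)|\le1-\frac\gamma8\qquad\text{and}\qquad s\sum_{u\in N^-(x)}\frac1{1-h_u}\le1-\frac\gamma4.
\]
\end{enumerate}
\end{lem}

It is essential that the number of classes does not depend on $s$ or on the order of $H$. Both partitions come from one weighting of the vertices.

\begin{prop}\label{prop:weights}
For all $\gamma,\beta\in(0,\frac12]$ there is $A_0$ such that every graph $H$ with $s\mad(H)\le1-\gamma$ has a partition $V(H)=U\dcup C$ with $|C|\le\beta|V(H)|$, and weights $a_x\in[1,A_0]$ for $x\in U$, such that
\begin{equation}\label{eq:share}
 \deg(x,C)+\sum_{u\in N(x)\cap U}\frac{a_u}{a_x+a_u}\le\frac{1-\gamma/2}{2s}\qquad\text{for all }x\in U.
\end{equation}
\end{prop}

\begin{proof}
Let $T=2/(\gamma\beta)$ and $A_0=e^T$, and let $Q$ be the right-hand side of~\eqref{eq:share}. Set $g(t,t')=-\log(e^{-t}+e^{-t'})$ if $t,t'\le T$, and $g(t,t')=\min\{t,t'\}$ otherwise. By compactness there is a map $\tau\colon V(H)\to[0,T]\cup\{T+1\}$ that maximises
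\[
 \Phi(\tau)=\sum_{xu\in E(H)}g(\tau_x,\tau_u)-Q\sum_{x\in V(H)}\tau_x.
\]
Let $C=\tau^{-1}(T+1)$, let $U=V(H)\setminus C$, and put $a_x=e^{\tau_x}$.

Every vertex set $S$ spans at most $(Q-\frac{\gamma}{4s})|S|$ edges. Since $g(t,t')\le\min\{t,t'\}$, we get
\[
 \sum_{xu\in E(H)}g(\tau_x,\tau_u)\le\int_0^\infty e\big(H[\{x:\tau_x>t\}]\big)\,dt\le\Big(Q-\frac\gamma{4s}\Big)\sum_x\tau_x.
\]
On the other hand $\Phi(\tau)\ge\Phi(0)=-e(H)\log2\ge-|V(H)|/(2s)$. Hence $\sum_x\tau_x\le2|V(H)|/\gamma$, and so $|C|\le\beta|V(H)|$.

If $\tau_x<T$, then~\eqref{eq:share} says precisely that the right derivative of $\Phi$ in $\tau_x$ is not positive. If $\tau_x=T$, consider changing $\tau_x$ to $T+1$. This costs $Q$. It gains $1$ on each edge from $x$ to $C$, and it gains $\log(1+a_u/a_x)\ge a_u/(a_x+a_u)$ on each edge $xu$ with $u\in U$. So~\eqref{eq:share} holds in this case too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
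Apply Proposition~\ref{prop:weights} and put $b_x=1-2h_x$. Then
\begin{equation}\label{eq:share2}
 2s\sum_{u\in N(x)\cap U}\frac{a_u}{a_x+a_u}\le b_x-\frac\gamma2.
\end{equation}
Thus $\gamma/2\le b_x\le1$. Each summand is at least $1/(2A_0)$, so $s\deg(x,U)\le A_0$.

Let $\sigma=1+\gamma/4$. Given values $r_x\in[\gamma/2,A_0]$, group the vertices of $U$ by $\lfloor\log_\sigma r_x\rfloor$ and list the groups in decreasing order of this value. The number of groups is at most some $m=m(\gamma,A_0)$. Split each group into $\lceil A_0/\eta\rceil$ classes inducing maximum degree at most $\eta/s$. With $A=2mA_0$ we have~\ref{H1} and at most $A/\eta$ classes, and $r_u\ge r_x/\sigma$ whenever $u\in N^-(x)$.

For the first partition take $r_x=a_x$. Each $u\in N^-(x)$ contributes at least $1/(2\sigma)$ to the sum in~\eqref{eq:share2}. So $s|N^-(x)|\le\sigma(b_x-\gamma/2)\le b_x-\gamma/4$, which is~\ref{H2}.

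For the second take $r_x=a_xb_x$. Now each $u\in N^-(x)$ has $a_x/a_u\le\sigma b_u/b_x$ and contributes at least $b_x/(\sigma(b_x+b_u))$. Therefore
\[
 s\sum_{u\in N^-(x)}\frac2{b_x+b_u}\le\sigma\,\frac{b_x-\gamma/2}{b_x}\le1-\frac\gamma4.
\]
As $b_x,b_u\le1$, the term $2/(b_x+b_u)$ is at least $1/(1-h_u)$ and at least $1/(1-h_x)$. The first bound gives the second inequality in~\ref{H3}. The second gives $s|N^-(x)|\le(1-\gamma/4)(1-h_x)$, and the first inequality follows because $h_x\le\frac12$.
\end{proof}

\section{A concentration lemma for loads}\label{sec:loads}

Let $\phi$ be an embedding of an induced subgraph of $H$ into $G$. For a vertex $x$ that is not yet embedded and $v\in V$, the \emph{load} is
\[
 \Lambda(x,v)=\big|\{u\in N_H(x):u\text{ is embedded and }\phi(u)\in F(v)\}\big|.
\]
We can extend $\phi$ by mapping $x$ to $v$ if $v$ is unused and $\Lambda(x,v)=0$. The next lemma will control the random part of the load. Its proof uses Freedman's inequality~\cite{Fre}: if martingale differences $d_j$ satisfy $|d_j|\le b$ and $\sum_j\E[d_j^2\mid\cF_{j-1}]\le\sigma^2$ almost surely, then
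\begin{equation}\label{eq:Freedman}
 \Prob\Big(\Big|\sum_jd_j\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2\sigma^2+2bt}\Big).
\end{equation}

In our applications, $\nu_{jy}$ below is the change in the conditional distribution of $\phi(y)$ caused by step $j$ of a random embedding.

\begin{lem}[Concentration Lemma]\label{lem:conc}
For all $K\ge1$ and $\kappa\in(0,1]$ the following holds in every $(\gamma,\mu)$-instance with $\mu$ sufficiently small. Let $W,R\subseteq V(H)$ be disjoint, with $\deg(x,W)\le1/s$ for all $x\in R$. Let $(\cF_j)$ be a finite filtration, and write $\E_j$ for expectation given $\cF_j$. For each $j$ and $y\in W$ let $\nu_{jy}\in\mathbb R^V$ be $\cF_j$-measurable with $\E_{j-1}\nu_{jy}=0$. Suppose that a deterministic non-negative matrix $(I_{jy})$ has row and column sums at most $K$, and that almost surely
\[
 \|\nu_{jy}\|_1\le I_{jy}\qquad\text{and}\qquad\E_{j-1}|\nu_{jy}(v)|\le KI_{jy}/n\quad\text{for all }v\in V.
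\]
For $x\in R$ and $v\in V$ put $Y(x,v)=\sum_j\sum_{y\in N(x)\cap W}\nu_{jy}(F(v))$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item With probability at least $\frac34$ we have $|Y(X,B)|\le\kappa n^2$ for all $X\subseteq R$ and $B\subseteq V$.
\item For each fixed $X\subseteq R$ and $v\in V$ we have $|Y(X,v)|\le\kappa n$ with probability at least $1-n^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Delta=\mu n/\log n$ and $J_{jx}=\sum_{y\in N(x)\cap W}I_{jy}$. Then
\begin{equation}\label{eq:J}
 J_{jx}\le K,\qquad\sum_jJ_{jx}\le K/s,\qquad\sum_{x\in R}J_{jx}\le K\Delta.
\end{equation}
The martingale differences $d_j(x,v)=\sum_{y\in N(x)\cap W}\nu_{jy}(F(v))$ satisfy
\begin{equation}\label{eq:d}
 |d_j(x,v)|\le J_{jx},\qquad\sum_{v\in V}|d_j(x,v)|\le snJ_{jx},\qquad\E_{j-1}|d_j(x,v)|\le KsJ_{jx}.
\end{equation}
Hence $|d_j(X,v)|\le K\Delta$, and $\sum_j\E_{j-1}d_j(X,v)^2\le K\Delta\cdot Ks\sum_{j,x}J_{jx}\le K^3\Delta n$. By~\eqref{eq:Freedman}, the bound in (b) fails with probability at most $2\exp(-\kappa^2n/(4K^3\Delta))\le n^{-2}$.

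For (a), regard $d_j(x)$, $Y_j(x)=\sum_{i\le j}d_i(x)$ and $Y(x)$ as vectors in $\mathbb R^V$. By~\eqref{eq:J} and~\eqref{eq:d} we have $\E\|Y_j(x)\|_2^2\le n\sum_iKsJ_{ix}^2\le K^3n$. If $z\in\mathbb R^V$ is $\cF_{j-1}$-measurable, then the Cauchy--Schwarz inequality gives
\[
 \E_{j-1}\langle d_j(x),z\rangle^2\le\E_{j-1}\Big[\|d_j(x)\|_1\sum_v|d_j(x,v)|z_v^2\Big]\le Ks^2nJ_{jx}^2\|z\|_2^2.
\]
So the sum of martingale differences $M_{xx'}=\sum_j\langle d_j(x),Y_{j-1}(x')\rangle$ satisfies $\E M_{xx'}^2\le K^6sn^2$. Now
\[
 \langle Y(x),Y(x')\rangle=M_{xx'}+M_{x'x}+\sum_j\langle d_j(x),d_j(x')\rangle,
\]
and $|\langle d_j(x),d_j(x')\rangle|\le snJ_{jx}J_{jx'}$. Summing and using~\eqref{eq:J}, we obtain
\[
 \E\sum_{x,x'\in R}|\langle Y(x),Y(x')\rangle|\le2K^3\sqrt s\,n^3+K^2\Delta n^2\le3K^3\sqrt\mu\,n^3.
\]
For all $X$ and $B$ we have $Y(X,B)^2\le n\|\sum_{x\in X}Y(x)\|_2^2\le n\sum_{x,x'\in R}|\langle Y(x),Y(x')\rangle|$. Markov's inequality therefore gives (a).
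\end{proof}

\section{Embedding the core}\label{sec:core}

We now show that any small part of $H$ can be embedded so that it creates at most about twice the load of a uniformly random map.

\begin{lem}[Core Lemma]\label{lem:core}
Let $0<\gamma\le\frac12$, $\eps=\gamma/100$ and $\beta=\eps^4/100$. For all $\kappa>0$ and $N\in\mathbb N$ the following holds in every $(\gamma,\mu)$-instance with $\mu$ sufficiently small. Let $V(H)=U\dcup C$, where $|C|\le\beta n$ and $\deg(x,C)\le1/s$ for all $x\in U$. Let $\cX$ be a family of at most $N$ subsets of $U$. Then there is an embedding of $H[C]$ into $G$ such that
\begin{align*}
 \Lambda(X,B)&\le(2+\eps)s\,e(X,C)|B|+\kappa n^2&&\text{for all }X\subseteq U\text{ and }B\subseteq V,\\
 \Lambda(X,v)&\le(2+\eps)s\,e(X,C)+\kappa n&&\text{for all }X\in\cX\text{ and }v\in V.
\end{align*}
\end{lem}

\begin{proof}
Put $K_0=9/\eps^4$, and let $A$ be given by Lemma~\ref{lem:H} for $\gamma$ and $\beta$. Starting with $C_1=C$, apply that lemma with $\eta=\beta$ to $H[C_\ell]$ to obtain $C_\ell=U_\ell\dcup C_{\ell+1}$, until no vertex remains. We embed the \emph{levels} $U_\ell$ at random, in decreasing order of $\ell$.

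Consider a level $W=U_\ell$, and fix any embedding of $H[C_{\ell+1}]$. Until the last step of the proof, all probabilities are conditional on this embedding. Put $h_x=s\deg(x,C_{\ell+1})\le\frac12$. Order $W$ linearly, consistently with the partition in~\ref{H3}; we embed its vertices in this order.

\medskip\noindent\emph{The embedding rule.}
For $x\in W$ let $L_x$ be the set of vertices of $G$ that are not used by $C_{\ell+1}$ and are adjacent to the images of all neighbours of $x$ in $C_{\ell+1}$. Then $|L_x|\ge(1-h_x-\beta)n$, so
\begin{equation}\label{eq:list}
 \frac n{|L_x|}\le\frac1{1-h_x}+8\beta\le3.
\end{equation}
For $u<x$ in $W$, put $F_{ux}(v)=F(v)$ and $s_{ux}=s$ if $ux\in E(H)$. Otherwise put $F_{ux}(v)=\{v\}$ and $s_{ux}=1/n$. In both cases the relation $w\in F_{ux}(v)$ is symmetric, $|F_{ux}(v)|\le s_{ux}n$, and $s_{ux}\le s$. The possible images of $x$ form the random set
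\[
 S_x=L_x\setminus\bigcup_{u<x}F_{ux}(\phi(u)).
\]
By~\ref{H3} we always have $|S_x|\ge(\gamma/8-\beta)n\ge\eps n$. We define the rule by induction on $x$, and prove at the same time that
\begin{equation}\label{eq:marg}
 \Prob(\phi(x)=v)\le\Big(\frac1{1-h_x}+\eps\Big)\frac1n\qquad\text{for all }v\in V.
\end{equation}

Suppose that this has been done for all $u<x$. For $v\in L_x$, the union bound and~\ref{H3} give
\[
 \Prob(v\notin S_x)\le s\sum_{u\in N^-(x)}\Big(\frac1{1-h_u}+\eps\Big)+3\beta\le1-\frac\gamma4+\eps+3\beta\le1-\eps.
\]
So we may define
\[
 \lambda_x(v)=\frac1{|L_x|\,\Prob(v\in S_x)}\in\Big[\frac1n,\frac3{\eps n}\Big]\quad\text{for }v\in L_x,\qquad Z_x=\lambda_x(S_x).
\]
Then $Z_x\ge\eps$ and $\E Z_x=1$. We map $x$ to $v\in S_x$ with probability $p_x(v)=\lambda_x(v)/Z_x\le K_0/n$, and set $p_x(v)=0$ for $v\notin S_x$. If two histories give sets $S_x$ and $S_x'$, then the corresponding quantities satisfy
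\begin{equation}\label{eq:Lip}
 |Z_x-Z_x'|\le\frac{3|S_x\triangle S_x'|}{\eps n},\qquad
 |p_x(v)-p_x'(v)|\le\frac{K_0}n\Big(\one[v\in S_x\triangle S_x']+\frac{|S_x\triangle S_x'|}n\Big).
\end{equation}
To prove~\eqref{eq:marg} we shall show that $Z_x$ has small variance.

\medskip\noindent\emph{Influences.}
Let $T$ be the matrix indexed by $W$ with $T_{uy}=2K_0s_{uy}$ for $u<y$ and all other entries zero. Put $I=\sum_{t\ge0}T^t$. We claim that the row and column sums of $I$ are at most some $K_1$ that depends only on $\gamma$.

Indeed, write $T=T_0+T_1$, where $T_0$ contains the entries whose indices lie in the same class. The row and column sums of $T_0$ are at most $2K_0(\beta+\beta)\le\frac12$, so those of $I_0=\sum_{t\ge0}T_0^t$ are at most $2$. By~\ref{H1}, those of $T_1$ are at most $2K_0(A+1)$. We have $I=\sum_{t\ge0}(I_0T_1)^tI_0$. Only terms with $t<A/\beta$ are non-zero, because each factor $T_1$ moves to a later class. This proves the claim.

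Fix $j\le x$ in $W$ and a history of the process before $j$. Consider two continuations $\phi$ and $\phi'$ with $\phi(j)=w$ and $\phi'(j)=w'$, and at each later vertex $y\le x$ use a maximal coupling of $p_y$ and $p_y'$. Let
\[
 m_y(v)=\Prob\big(\phi(y)\ne\phi'(y)\text{ and }v\in\{\phi(y),\phi'(y)\}\big),
\]
so that $m_y(v)=\E|p_y(v)-p_y'(v)|$ for $y>j$. If $v\in S_y\triangle S_y'$, then some $u$ with $j\le u<y$ has two different images, one of which lies in $F_{uy}(v)$. Hence
\begin{equation}\label{eq:sym}
 \Prob(v\in S_y\triangle S_y')\le\sum_{j\le u<y}m_u(F_{uy}(v)),\qquad
 \E|S_y\triangle S_y'|\le n\sum_{j\le u<y}s_{uy}\|m_u\|_1.
\end{equation}
With~\eqref{eq:Lip} this gives, for $y>j$,
\begin{equation}\label{eq:rec}
 m_y(v)\le\frac{K_0}n\sum_{j\le u<y}\big(m_u(F_{uy}(v))+s_{uy}\|m_u\|_1\big).
\end{equation}
Summing over $v$ yields $\|m_y\|_1\le\sum_uT_{uy}\|m_u\|_1$. Since $\|m_j\|_1\le2$, we get
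\begin{equation}\label{eq:m1}
 \|m_y\|_1\le2I_{jy}.
\end{equation}
Now let $\bar m_y$ be the average of $m_y$ when $w$ and $w'$ are drawn independently from $p_j$. Inequality~\eqref{eq:rec} is linear, so it also holds for $\bar m$, and it yields $\|\bar m_y\|_\infty\le\sum_uT_{uy}\|\bar m_u\|_\infty$. Since $\|\bar m_j\|_\infty\le2K_0/n$, we get
\begin{equation}\label{eq:minf}
 \|\bar m_y\|_\infty\le2K_0I_{jy}/n.
\end{equation}

\medskip\noindent\emph{The induction step.}
Let $j<x$. By~\eqref{eq:Lip}, \eqref{eq:sym} and~\eqref{eq:m1}, revealing $\phi(j)$ changes the conditional expectation of $Z_x$ by at most
\[
 \frac3\eps\sum_{j\le u<x}2s_{ux}I_{ju}=\frac3{\eps K_0}I_{jx}\le I_{jx}.
\]
Also $I_{jx}=\sum_uI_{ju}T_{ux}\le2K_0K_1s$. Therefore $\operatorname{Var}Z_x\le\sum_{j<x}I_{jx}^2\le2K_0K_1^2s$. For $v\in L_x$ it follows that
\[
 \Prob(\phi(x)=v)=\lambda_x(v)\,\E\frac{\one[v\in S_x]}{Z_x}\le\frac1{|L_x|}+\frac3{\eps n}\cdot\frac{\E|Z_x-1|}\eps\le\frac1{|L_x|}+\frac\eps{2n},
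\]
as $s\le\mu$ is small. Together with~\eqref{eq:list} this proves~\eqref{eq:marg}.

\medskip\noindent\emph{The loads.}
Now consider the whole process, with the filtration that reveals the images of the vertices of $C$ one at a time. For $j\le y$ in the same level, let $\nu_{jy}$ be the change in the conditional distribution of $\phi(y)$ when $\phi(j)$ is revealed. For all other pairs put $\nu_{jy}=0$ and $I_{jy}=0$. If $\phi(j)=w$, then $|\nu_{jy}(v)|$ is at most the average of $m_y(v)$ over $w'$. So by~\eqref{eq:m1} and~\eqref{eq:minf}, Lemma~\ref{lem:conc} applies to the sets $C$ and $U$, the matrix $2I$ and the constant $K=\max\{2K_1,K_0\}$.

The sum $\sum_j\nu_{jy}$ is the point mass at $\phi(y)$ minus the distribution of $\phi(y)$ given the levels embedded before that of $y$. By~\eqref{eq:marg}, this distribution is at most $(2+\eps)/n$ everywhere. Hence
\[
 \Lambda(x,v)\le(2+\eps)s\deg(x,C)+Y(x,v)\qquad\text{for all }x\in U\text{ and }v\in V.
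\]
Both conclusions thus hold with probability at least $\frac34-N/n>0$.
\end{proof}

\section{Two lemmas on bipartite graphs}\label{sec:bip}

The two lemmas in this section will be applied to the bipartite graph of pairs $(x,v)$ with load zero. The first one turns lower bounds on densities into an almost uniform weighting.

A pair $(X,B)$ of density $d$ is \emph{$\rho$-regular} if all subsets $X'\subseteq X$ and $B'\subseteq B$ with $|X'|\ge\rho|X|$ and $|B'|\ge\rho|B|$ have density within $\rho$ of $d$. Then $\big|e(X',B')-d|X'||B'|\big|\le\rho|X||B|$ for subsets of any size. We use Szemer\'edi's Regularity Lemma~\cite{Sze} in the following form. For each $\rho>0$ there is $M$ such that the classes $W$ and $P$ of any bipartite graph can each be partitioned into at most $M$ parts so that the pairs of parts which are not $\rho$-regular cover at most $\rho|W||P|$ pairs of vertices.

\begin{lem}[Weighting Lemma]\label{lem:weight}
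For all $\eps,\zeta,\xi\in(0,1]$ there is $\kappa>0$ such that the following holds. Let $\Gamma$ be a bipartite graph with classes $W$ and $P$, where $|W|\le n$ and $\zeta n\le|P|\le n$. Let $\cQ$ be a partition of $W$, and suppose that
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=*]
\item\label{G1} $\deg_\Gamma(x)\ge\eps|P|$ for all $x\in W$,
\item\label{G2} $e_\Gamma(X,B)\ge\eps|X||B|-\kappa n^2$ for all $X\subseteq W$ and $B\subseteq P$, and
\item\label{G3} $\deg_\Gamma(v,X)\ge\eps|X|-\kappa n$ for all $X\in\cQ$ and $v\in P$.
\end{enumerate}
Then there is a function $p\colon W\times P\to[0,3/\eps]$ that vanishes on non-edges and satisfies
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
\item\label{W1} $p(x,P)=|P|$ for all $x\in W$,
\item\label{W2} $\big|p(X,B)-|X||B|\big|\le\xi n^2$ for all $X\subseteq W$ and $B\subseteq P$, and
\item\label{W3} $\big|p(X,v)-|X|\big|\le\xi n$ for all $X\in\cQ$ and $v\in P$.
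\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=\eps\zeta\xi/9$, $\rho_1=\eps\rho^3/5$ and $\rho_2=\eps\rho_1/6$. Let $M$ be given by the Regularity Lemma for $\rho_2$, and set $\kappa=\eps\rho_1/(4M^2)$. By the \emph{discrepancy} of a function $p$ we mean the maximum of the left-hand side of~\ref{W2}.

Apply the Regularity Lemma to $\Gamma$. On each $\rho_2$-regular pair of density $d\ge\eps/2$ give every edge the weight $1/d$. Give all other pairs of vertices the weight $0$. By~\ref{G2}, a pair of parts with density less than $\eps/2$ covers at most $2\kappa n^2/\eps$ pairs of vertices. So the resulting function $p_1\le2/\eps$ has discrepancy at most $(2\rho_2/\eps+\rho_2+2M^2\kappa/\eps)n^2\le\rho_1n^2$.

Next we correct the columns. For each $X\in\cQ$ there are at most $2\rho_1n/\rho$ vertices $v$ with $\big|p_1(X,v)-|X|\big|>\rho n$. For each of them, change the weight of every edge between $v$ and $X$ to $\min\{2/\eps,|X|/\deg_\Gamma(v,X)\}$. By~\ref{G3}, the new function $p_2\le2/\eps$ satisfies $\big|p_2(X,v)-|X|\big|\le\rho n$ for all $X\in\cQ$ and $v\in P$. We changed at most $2\rho_1n^2/\rho$ entries, so $p_2$ has discrepancy at most $\rho^2n^2$.

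Finally we correct the rows. At most $2\rho n$ vertices $x$ have $\big|p_2(x,P)-|P|\big|>\rho n$. Give each edge at such a vertex the weight $|P|/\deg_\Gamma(x)$, which is at most $1/\eps$ by~\ref{G1}. Multiply every other row by $|P|/p_2(x,P)$, which is within $2\rho/\zeta$ of $1$. The resulting function $p$ is at most $3/\eps$ and satisfies~\ref{W1}. In each column it differs from $p_2$ by a total of at most $8\rho n/(\eps\zeta)$. This gives~\ref{W2} and~\ref{W3}.
\end{proof}

\begin{lem}[Completion Lemma]\label{lem:complete}
Let $\eps>0$, and let $\Gamma$ be a bipartite graph with classes $W$ and $P$ of size $m$ and minimum degree at least $\eps m$. Suppose that $e_\Gamma(X,B)\ge\eps^3m^2$ for all $X\subseteq W$ and $B\subseteq P$ of size at least $\eps m$. Let $H'$ and $F'$ be graphs on $W$ and $P$, respectively, with maximum degrees $\Delta_1$ and $\Delta_2$, where $3(\Delta_1+1)(\Delta_2+1)<\eps^3m$. Then $\Gamma$ has a perfect matching $\psi\colon W\to P$ that maps no edge of $H'$ to an edge of $F'$.
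\end{lem}

\begin{proof}
Suppose that $|N_\Gamma(X)|<|X|$ for some $X\subseteq W$. The minimum degree condition implies that $X$ and $P\setminus N_\Gamma(X)$ both have size at least $\eps m$. No edge joins these sets, a contradiction. So $\Gamma$ has a perfect matching by Hall's theorem. Choose one, $\psi$, with the fewest \emph{conflicts}, that is, edges of $H'$ mapped to edges of $F'$. Suppose that $x$ lies in a conflict.

Apply the density assumption to $\psi^{-1}(N_\Gamma(x))$ and $\psi(N_\Gamma(\psi(x)))$. This gives at least $\eps^3m^2$ pairs $(y,z)$ for which $x\psi(y)$, $y\psi(z)$ and $z\psi(x)$ are edges of $\Gamma$. For at most $3(\Delta_1+1)m$ pairs, two of $x,y,z$ are equal or adjacent in $H'$. Call $(u,v)\in W\times P$ \emph{blocked} if $\psi$ maps some $H'$-neighbour of $u$ to an $F'$-neighbour of $v$. Each vertex of $W\cup P$ lies in at most $\Delta_1\Delta_2$ blocked pairs. So one of the three edges above is blocked for at most $3\Delta_1\Delta_2m$ pairs $(y,z)$.

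Hence some pair $(y,z)$ is of neither kind. Map $x$ to $\psi(y)$, $y$ to $\psi(z)$ and $z$ to $\psi(x)$. Now none of $x,y,z$ lies in a conflict, which contradicts the choice of $\psi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We split $H$ with Lemma~\ref{lem:H} and embed the core with Lemma~\ref{lem:core}. The bulk is then embedded in rounds, using Lemma~\ref{lem:weight} in all rounds but the last and Lemma~\ref{lem:complete} in the last.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma\le\frac12$. It suffices to find $\mu>0$ such that $H\subseteq G$ in every $(\gamma,\mu)$-instance. Indeed, given $\mu$, put $c=\mu/2$ and choose $D_0\ge\max\{3,1/\mu\}$ so that $\log n\le\mu^2n$ for all $n\ge D_0$. The minimum degree condition of the theorem forces $n\ge D$, and $s=\max\{(1-\gamma)/D,\ (\log n)/(\mu n)\}$ gives an instance.

\medskip\noindent\emph{Constants.}
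Put $\eps=\gamma/100$ and $\beta=\eps^4/100$, and let $A$ be given by Lemma~\ref{lem:H}. Set
\[
 t=\lceil13/\eps^3\rceil,\qquad\zeta=\gamma/(4t),\qquad K=4/(\eps\zeta).
\]
The implicit constants in $O(\cdot)$ below depend only on $\gamma$. Let $\eta>0$ be sufficiently small in terms of $\gamma$, and put $k=\lceil(A+2)/\eta\rceil$. In particular we may assume that $k\eta^{3/2}\le\beta$.

Set $\kappa_{k+1}=\eps^3\zeta^2$ and $N_{k+1}=1$. For $i=k,\dots,1$ define
\[
 N_i=\lceil1+10A/\kappa_{i+1}\rceil^{N_{i+1}+\dots+N_{k+1}},\qquad\xi_i=\frac{\zeta\eta^2\kappa_{i+1}}{10AN_i},
\]
and let $\kappa_i>0$ be at most $\kappa_{i+1}/10$ and at most the constant given by Lemma~\ref{lem:weight} for $\eps$, $\zeta$ and $\xi_i$. Finally let $\mu$ be sufficiently small in terms of all these constants, and consider a $(\gamma,\mu)$-instance.

\medskip\noindent\emph{Preparing $H$.}
Apply Lemma~\ref{lem:H} with $\eta$ to obtain $V(H)=U\dcup C$. We have
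\[
 \sum_{x\in U}\big(2h_x+s\deg(x,U)\big)\le2s\,e(H)\le(1-\gamma)n.
\]
So at least $(\gamma/2-\beta)n\ge\gamma n/4$ vertices $x\in U$ satisfy $2h_x+s\deg(x,U)\le1-\gamma/2$. By the observation of Lov\'asz, they contain a set $W_{k+1}$ of size at least $\zeta n$ that induces maximum degree at most $1/(ts)$.

Remove $W_{k+1}$ from the classes of the partition in~\ref{H2}, and cut each class into consecutive pieces of size at most $\eta n$. Allowing empty sets, we obtain a partition $W_1,\dots,W_k$ of $U\setminus W_{k+1}$ in which each piece induces maximum degree at most $\eta/s$. For all $i\le k+1$ and $x\in W_i$ we have
\begin{equation}\label{eq:back}
 2h_x+s\deg(x,W_1\cup\dots\cup W_i)\le1-\gamma/4.
\end{equation}

Put $\cQ_{k+1}=\{W_{k+1}\}$. For $i=k,\dots,1$ choose a partition $\cQ_i$ of $W_i$ into at most $N_i$ parts with the following property: for every $X\in\cQ_{i+1}\cup\dots\cup\cQ_{k+1}$, the function $u\mapsto s\deg(u,X)$ varies by at most $\kappa_{i+1}/10$ on each part. This is possible because these functions take values in $[0,A]$, by~\ref{H1}.

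\medskip\noindent\emph{The invariants.}
Before round $i$ we shall have an embedding $\phi$ of $H[C\cup W_1\cup\dots\cup W_{i-1}]$. Let $P_i$ be the set of unused vertices of $G$, so that $|P_i|\ge|W_{k+1}|\ge\zeta n$. For each vertex $x$ that is not yet embedded put
\[
 \theta_i(x)=(1+\eps)\big(2h_x+s\deg(x,W_1\cup\dots\cup W_{i-1})\big).
\]
We maintain the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{P1} $\Lambda(X,B)\le\theta_i(X)|B|+\kappa_in^2$ for all $X\subseteq W_i\cup\dots\cup W_{k+1}$ and $B\subseteq V$.
\item\label{P2} $\Lambda(X,v)\le\theta_i(X)+\kappa_in$ for all $X\in\cQ_i\cup\dots\cup\cQ_{k+1}$ and $v\in V$.
\item\label{P3} $|F(v)\cap P_i|\le\big(1+2\beta+(i-1)\eta^{3/2}\big)s|P_i|$ for all $v\in V$.
\end{enumerate}
The factor in~\ref{P3} is always at most $1+3\beta$. For $i=1$, Lemma~\ref{lem:core} provides an embedding with~\ref{P1} and~\ref{P2}, and~\ref{P3} holds because $|P_1|\ge(1-\beta)n$.

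Let $\Gamma_i$ be the bipartite graph on $W_i$ and $P_i$ whose edges are the pairs $(x,v)$ with $\Lambda(x,v)=0$. By~\eqref{eq:back} and~\ref{P3}, every $x\in W_i$ has degree at least $\eps|P_i|$ in $\Gamma_i$. The indicator function of $\Gamma_i$ is at least $1-\Lambda$, and $\theta_i\le1-2\eps$ on $W_i$ by~\eqref{eq:back}. So~\ref{P1} and~\ref{P2} give
\begin{equation}\label{eq:dense}
 e_{\Gamma_i}(X,B)\ge2\eps|X||B|-\kappa_in^2,\qquad\deg_{\Gamma_i}(v,X')\ge2\eps|X'|-\kappa_in
\end{equation}
for all $X\subseteq W_i$, $B\subseteq P_i$, $X'\in\cQ_i$ and $v\in P_i$.

\medskip\noindent\emph{Round $i\le k$.}
Write $P=P_i$. Apply Lemma~\ref{lem:weight} to $\Gamma_i$ and $\cQ_i$, with $\xi=\xi_i$, to obtain $p$. We embed the vertices $u\in W_i$ one at a time. A vertex $w\in P$ is \emph{excluded} for $u$ if it has already been used, or if it lies in $F(\phi(u'))$ for an embedded neighbour $u'\in W_i$ of $u$. We map $u$ to a vertex $w$ that is not excluded, with probability $q_u(w)$ proportional to $p(u,w)$. This extends the embedding.

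At most $2\eta n$ vertices are excluded for $u$, and their total weight is at most $6\eta n/\eps\le\eps|P|/5$. By~\ref{W1} we therefore have
\begin{equation}\label{eq:q}
 q_u(w)\le\Big(1+\frac\eps4\Big)\frac{p(u,w)}{|P|}\le\frac Kn,\qquad\text{and}\qquad q_u(w)\ge\frac{p(u,w)}{|P|}\ \text{ if $w$ is not excluded}.
\end{equation}

In this round the load of $(x,v)$ increases by $\bar\Lambda(x,v)+Y(x,v)$, where
\[
 \bar\Lambda(x,v)=\sum_{u\in N(x)\cap W_i}q_u(F(v))
\]
and $Y$ is as in Lemma~\ref{lem:conc}. Here $\nu_{uu}$ is the point mass at $\phi(u)$ minus $q_u$, the matrix $I$ is twice the identity, and $R=W_{i+1}\cup\dots\cup W_{k+1}$. The degree assumption of that lemma holds by~\eqref{eq:back}. Further, let $f_v=|F(v)\cap\phi(W_i)|$. The martingale $f_v-\sum_uq_u(F(v))$ has increments at most $1$, and its conditional variances sum to at most $K\eta sn$. Recall that $sn\ge(\log n)/\mu$. By Lemma~\ref{lem:conc} and~\eqref{eq:Freedman}, with positive probability we have
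\begin{equation}\label{eq:good}
 |Y(X,B)|\le\frac{\kappa_{i+1}}{10}n^2,\qquad|Y(X',v)|\le\frac{\kappa_{i+1}}{10}n,\qquad\Big|f_v-\sum_{u\in W_i}q_u(F(v))\Big|\le\eta^2sn
\end{equation}
for all $X\subseteq R$, $B\subseteq V$, $X'\in\cQ_{i+1}\cup\dots\cup\cQ_{k+1}$ and $v\in V$. Fix such an outcome. We verify the three properties for $i+1$.

For~\ref{P1}, let $X\subseteq R$ and $B\subseteq V$. We have $\deg(u,X)\le A/s$ and $|F(w)\cap B|\le sn$. Writing these two functions as sums of indicator functions, we deduce from~\eqref{eq:q}, \ref{W2} and~\ref{P3} that
\begin{align*}
 \bar\Lambda(X,B)&\le\frac{1+\eps/4}{|P|}\sum_{u\in W_i}\sum_{w\in P}p(u,w)\deg(u,X)\,|F(w)\cap B|\\
 &\le\frac{1+\eps/4}{|P|}\Big(e(W_i,X)\sum_{v\in B}|F(v)\cap P|+A\xi_in^3\Big)\\
 &\le(1+\eps)s\,e(W_i,X)|B|+\frac{2A\xi_i}{\zeta}n^2.
\end{align*}
The errors add up to at most $(\kappa_i+2A\xi_i/\zeta+\kappa_{i+1}/10)n^2\le\kappa_{i+1}n^2$, as required.

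For~\ref{P2}, let $X\in\cQ_{i+1}\cup\dots\cup\cQ_{k+1}$. By~\ref{W3} and the choice of $\cQ_i$, every $w\in P$ satisfies
\[
 s\sum_{u\in W_i}p(u,w)\deg(u,X)\le s\,e(W_i,X)+\frac{\kappa_{i+1}}{10}n+AN_i\xi_in\le s\,e(W_i,X)+\frac{\kappa_{i+1}}5n.
\]
Sum this over $w\in F(v)\cap P$ and use~\eqref{eq:q} and~\ref{P3}. We get $\bar\Lambda(X,v)\le(1+\eps)s\,e(W_i,X)+\frac25\kappa_{i+1}n$, and with~\eqref{eq:good} this gives~\ref{P2}.

For~\ref{P3}, note first that~\eqref{eq:q} and~\eqref{eq:good} imply $f_w=O(\eta)sn$ for every $w\in V$. A vertex $w\in P_{i+1}$ was never used, so it was excluded for at most $f_w\eta/s=O(\eta^2)n$ vertices $u\in W_i$. Moreover $p(W_i,w)\ge|W_i|-\eta^2n$ by~\ref{W3}. Put $z=|W_i|/|P|=O(\eta)$. Then~\eqref{eq:q} gives $\sum_uq_u(w)\ge z-O(\eta^2)$ for all $w\in P_{i+1}$. Hence, by~\eqref{eq:good},
\[
 |F(v)\cap P_i|-|F(v)\cap P_{i+1}|=f_v\ge z\,|F(v)\cap P_{i+1}|-O(\eta^2)sn.
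\]
Since $1/(1+z)\le1-z+z^2$ and $|P_{i+1}|=(1-z)|P_i|\ge\zeta n$, it follows that
\[
 \frac{|F(v)\cap P_{i+1}|}{|P_{i+1}|}\le\frac{|F(v)\cap P_i|}{|P_i|}+O(\eta^2)s.
\]
As $\eta$ is small, this gives~\ref{P3}.

\medskip\noindent\emph{The last round.}
Let $m=|W_{k+1}|=|P_{k+1}|\ge\zeta n$. By~\eqref{eq:dense}, the degree bound preceding it and the choice of $\kappa_{k+1}$, the graph $\Gamma_{k+1}$ satisfies the assumptions of Lemma~\ref{lem:complete}. Let $H'=H[W_{k+1}]$, and let $F'$ be the complement of $G[P_{k+1}]$. Then $\Delta(H')+1\le2/(ts)$, and $\Delta(F')+1\le2sm$ by~\ref{P3}. So
\[
 3(\Delta(H')+1)(\Delta(F')+1)\le12m/t<\eps^3m.
\]
The matching given by Lemma~\ref{lem:complete} extends $\phi$ to an embedding of $H$ into $G$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\paragraph{Optimality of Theorem~\ref{thm:main}.}
Let $D$ be an integer, let $D+1$ divide $n$, and let $H$ be a $K_{D+1}$-factor. Obtain $G$ from $K_n$ by deleting all edges inside a set of $\frac n{D+1}+1$ vertices. Then $\delta(G)=(1-\frac1{D+1})n-1$ and $H\not\subseteq G$. So the minimum degree condition is asymptotically optimal.

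For the maximum degree we adapt the random construction from~\cite{KSS}. Let $n$ be large and $4\le D\le\sqrt n$. Put $d=\lfloor D/2\rfloor$ and $m=\lceil(\log n)/20\rceil$. Let $H$ be the disjoint union of $m$ complete bipartite graphs of almost equal order, each with one class of size $d$. Then $\mad(H)\le D$ and $\Delta(H)\le20n/\log n$. Obtain $G$ from $K_n$ by deleting each edge independently with probability $1/(2D)$. Almost surely $\delta(G)\ge(1-0.6/D)n$.

Fix $m$ disjoint $d$-sets in $G$. Each other vertex independently has a non-neighbour in all of them with probability at least $(1-e^{-1/6})^m\ge e^{-2m}$. So the probability that there is no such vertex is at most $\exp(-n^{0.8})$. There are at most $n^{dm}$ choices for the sets, so almost surely every choice has such a vertex. If the sets are the images of the small classes of $H$, this vertex cannot be covered. Hence $H\not\subseteq G$.

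\paragraph{Small and very large $D$.}
Theorem~\ref{thm:main} is asymptotic in $D$, and our use of the Regularity Lemma makes $D_0$ enormous. We do not know whether minimum degree $(1-\frac1{D+1}+o(1))n$ suffices for every fixed integer $D$. At the other extreme, when $D=n^{1-o(1)}$, Theorem~\ref{thm:BKN} allows a maximum degree of order $n/\log(n/D)$, which is more than Theorem~\ref{thm:main} allows. It would be good to reach this range with the optimal constant.

\paragraph{Degeneracy.}
Corollary~\ref{cor:arb} is asymptotically optimal for arboricity, but we have not determined the optimal constant for $d$-degenerate graphs, whose cliques have at most $d+1$ vertices. Their average degree can be close to $2d$, so any improvement would have to use more than their density. A natural approach is to embed along a degeneracy ordering. The obstacle is that such an ordering need not split into a bounded number of sparse classes, and our estimates of influences depend on this.

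\begin{thebibliography}{99}
\bibitem{BE} B.~Bollob\'as and S.~E. Eldridge, \emph{Packings of graphs and applications to computational complexity}, J. Combin. Theory Ser. B 25 (1978), 105--124.
\bibitem{BKN} B.~Bollob\'as, A.~Kostochka and K.~Nakprasit, \emph{Packing $d$-degenerate graphs}, J. Combin. Theory Ser. B 98 (2008), 85--94.
\bibitem{BST} J.~B\"ottcher, M.~Schacht and A.~Taraz, \emph{Proof of the bandwidth conjecture of Bollob\'as and Koml\'os}, Math. Ann. 343 (2009), 175--205.
\bibitem{BTW} J.~B\"ottcher, A.~Taraz and A.~W\"urfl, \emph{Spanning embeddings of arrangeable graphs with sublinear bandwidth}, arXiv:1305.2078.
\bibitem{BT} R.~A. Bradley and M.~E. Terry, \emph{Rank analysis of incomplete block designs. I. The method of paired comparisons}, Biometrika 39 (1952), 324--345.
\bibitem{Cat} P.~A. Catlin, \emph{Embedding subgraphs and coloring graphs under extremal degree conditions}, Ph.D. thesis, Ohio State University, 1976.
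\bibitem{Dirac} G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) 2 (1952), 69--81.
\bibitem{Dob} R.~L. Dobrushin, \emph{Prescribing a system of random variables by conditional distributions}, Theory Probab. Appl. 15 (1970), 458--486.
\bibitem{Fre} D.~A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. 3 (1975), 100--118.
\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, \emph{Proof of a conjecture of P.~Erd\H{o}s}, in Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.
\bibitem{KKY} H.~Kaul, A.~Kostochka and G.~Yu, \emph{On a graph packing conjecture by Bollob\'as, Eldridge and Catlin}, Combinatorica 28 (2008), 469--485.
\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, \emph{Spanning trees in dense graphs}, Combin. Probab. Comput. 10 (2001), 397--416.
\bibitem{Lee} C.~Lee, \emph{Embedding degenerate graphs of small bandwidth}, arXiv:1501.05350.
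\bibitem{LY} J.~Lin and H.~Yang, \emph{Packing sufficiently large graphs with one bounded maximum degree}, arXiv:2612.05794.
\bibitem{Lov} L.~Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. 1 (1966), 237--238.
\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B 25 (1978), 295--302.
\bibitem{Sze} E.~Szemer\'edi, \emph{Regular partitions of graphs}, in Probl\`emes combinatoires et th\'eorie des graphes, CNRS, Paris, 1978, 399--401.
\end{thebibliography}

\end{document}
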